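\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\git}{/\!\!/}

\title[Categorical wall-crossing for pairs]{The categorical wall-crossing formula for stable pairs of any rank on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

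\begin{document}
\maketitle

\begin{abstract}
We determine how the derived category of a moduli space of stable pairs on a curve changes across every wall, in every rank. The answer is a semiorthogonal decomposition whose summands involve twisted noncommutative resolutions of moduli spaces of semistable bundles. It extends the known formula for Thaddeus flips from rank two, where the flips are standard, to higher rank, where they are in general not. As an application, we decompose the derived categories of these moduli spaces, on one side of a critical value of the stability parameter, in terms of symmetric powers of the curve and moduli of bundles of smaller rank.
\end{abstract}

\section{Introduction}

This paper describes the effect on derived categories of the flips between moduli spaces of stable pairs on a curve. In rank two, this description is the starting point for the decomposition of the derived category of the moduli space of stable bundles, see Subsection~\ref{sub:review}. We obtain it in all ranks, together with an explicit list of summands.

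\subsection{The categorical wall-crossing formula for pairs}\label{sub:main}
Let $C$ be a smooth complex projective curve of genus $g\geq 2$. A \emph{pair} of type $(r,d)$ is a vector bundle $E$ of rank $r$ and degree $d$ with a non-zero section $s$. For $\tau>d/r$, it is \emph{$\tau$-semistable} if
\[
\mu(F)\leq \tau \ \text{ and } \ \mu(E/F')\geq \tau
\]
for all non-zero subbundles $F$ and all proper subbundles $F'$ containing $s$. Let $M_\tau(r,d)$ be the moduli space of such pairs. We call $\tau$ \emph{generic} if it is not a rational number with denominator less than $r$. Then $M_\tau(r,d)$ is a smooth projective fine moduli space, possibly empty.

Fix $\tau=d_0/r_0>d/r$ in lowest terms, with $r_0>0$, and set
\begin{equation}\label{def:m}
m:=r_0\bigl((2r-1)\tau-2d+g-1\bigr),\qquad c:=r_0^2(g-1).
\end{equation}
Let $\epsilon=1$ if $m\geq 0$ and $\epsilon=-1$ otherwise. For an integer $0\leq N<r/r_0$ and $0<\eta\ll 1$, define
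\begin{align*}
M^{\inn}_N&:=M_{\tau-\epsilon\eta}(r-Nr_0,d-Nd_0),\\
M^{\out}_N&:=M_{\tau+\epsilon\eta}(r-Nr_0,d-Nd_0).
\end{align*}
Thus $M_0^{\inn}$ and $M_0^{\out}$ are the moduli spaces on the two sides of $\tau$. Our main result is the following.

\begin{thm}\label{thm:main}
There is a semiorthogonal decomposition
\begin{equation}\label{sod:main}
D^b(M^{\inn}_0)=\Big\langle D^b(M^{\out}_N)\boxtimes\bigl(\boxtimes_{j=1}^k \BB(n_jr_0,n_jd_0)_{\epsilon w_j}\bigr)\Big\rangle .
\end{equation}
The summands are indexed by $k\geq 0$, positive integers $n_1,\ldots,n_k$ with sum $N<r/r_0$, and integers $w_1,\ldots,w_k$ such that
\begin{equation}\label{bounds}
0\leq \frac{v_1}{n_1}<\cdots<\frac{v_k}{n_k}<|m|,\qquad
v_j:=w_j+c\binom{n_j}{2}+c\,n_j\sum_{i>j}n_i .
\end{equation}
For a fixed irrational $0<\theta<1/r$, the summands are listed by decreasing value of $\sum_j n_j(v_j/n_j+\theta)^2$. Summands with the same value are mutually orthogonal.
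\end{thm}

Here $\BB(r,d)_w$ is a twisted noncommutative resolution of the moduli space $U(r,d)$ of semistable bundles, of the kind constructed in \cite{SVdB,SVdB2,P,BPT}. We recall its definition in Subsection~\ref{sub:cat}. If $r$ and $d$ are coprime, it is equivalent to $D^b(U(r,d))$.

The sign of $m$ is that of $\tau-\tau_0$, where
\[
\tau_0:=\frac{2d+1-g}{2r-1}.
\]
The summand with $k=0$ therefore gives:

\begin{cor}\label{cor:DK}
Let $\tau_1,\tau_2>d/r$ be generic, with $\tau_2$ between $\tau_1$ and $\tau_0$. Then there is a fully faithful functor $D^b(M_{\tau_1}(r,d))\hookrightarrow D^b(M_{\tau_2}(r,d))$. If $\tau_0>d/r$, the moduli spaces on the two sides of $\tau_0$ are derived equivalent.
\end{cor}

For example, let $r=3$ and $\tau\in\mathbb{Z}$, and write $C'=\Sym^{d-2\tau}C$ and $J=\Pic^\tau C$. Besides $D^b(M_0^{\out})$, the decomposition \eqref{sod:main} has $|m|$ copies of $D^b(M_1^{\out}\times J)$, $\binom{|m|}{2}$ copies of $D^b(C'\times J\times J)$, and $2|m|$ summands $D^b(C')\boxtimes\BB(2,2\tau)_w$.

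\subsection{Thaddeus flips}\label{sub:review}
The spaces $M_\tau(r,d)$ and their dependence on $\tau$ were studied in \cite{BD,Th,BDW}. In rank two, Thaddeus \cite{Th} showed that each wall-crossing is a standard flip. The formula for standard flips \cite{BO,BFR} then gives Theorem~\ref{thm:main} for $r=2$; see also Koseki--Toda \cite{KT}. This case is used in the proof by Tevelev--Torres \cite{TT} and Tevelev \cite{Te} of the conjecture of Narasimhan and Belmans--Galkin--Mukhopadhyay on moduli of rank two bundles.

In higher rank, a pair on a wall can have many Jordan--H\"older factors and a non-abelian automorphism group, and the flipped loci lie over singular moduli spaces. The motivic wall-crossing formula in any rank is due to Mozgovoy--Reineke \cite{MR}. To our knowledge, a categorical formula was available only for walls of the standard type. The recent decompositions of Bu--P\u adurariu--Toda \cite{BPT} require a quasi-symmetric stack, and the stack of semistable pairs on a wall with $m\neq 0$ is not quasi-symmetric.

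\subsection{Wall-crossing and Ext-quivers}
\'Etale locally on its moduli space, the stack of semistable pairs is a stack of representations of an Ext-quiver. This quiver is symmetric except for the arrows at one vertex, which has dimension one. In Section~\ref{sec:local}, we identify the two sides of the wall with categories attached to a zonotope $Z$ and to the sum of $Z$ with a box. We then cut the larger polytope according to the displacement from the nearest point of $Z$, in a metric given by the ranks of the Jordan--H\"older factors. Because this metric is defined globally, the local decompositions glue, as we show in Section~\ref{sec:global}.

The local argument relies on earlier techniques. For the framed three loop quiver, the comparison of the two polytopes and the resulting decomposition are due to P\u adurariu--Toda \cite{PT}. The case without loops is the Grassmannian flip, see \cite{To}. The generation argument is that of \v{S}penko--Van den Bergh \cite{SVdB} and Halpern-Leistner--Sam \cite{HLS}. For symmetric stacks, summands indexed by cocharacters and ordered by a quadratic norm appear in \cite{BPT}. Proposition~\ref{prop:box} is a form of Fujishige's theorem on points of minimal norm \cite{F}.

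\subsection{The decomposition in terms of smaller ranks}
Crossing all the walls above a given parameter, we obtain the following.

\begin{thm}\label{thm:full}
Let $\tau>d/r$ be generic with $\tau\geq\tau_0$. There is a semiorthogonal decomposition
\[
D^b(M_\tau(r,d))=\Big\langle D^b(\Sym^e C)\boxtimes\bigl(\boxtimes_{j=1}^k\BB(r_j,d_j)_{w_j}\bigr)\Big\rangle .
\]
The summands are indexed by the sequences $(r_j,d_j,v_j)_{j=1}^k$ in $\mathbb{Z}_{>0}\times\mathbb{Z}^2$ which satisfy the following conditions, where $\mu_j:=d_j/r_j$:
\begin{enumerate}
\item $\sum_j r_j=r-1$ and $e:=d-\sum_j d_j\geq 0$;
\item $\mu_j>\tau$, and $(\mu_j,v_j/r_j)$ is strictly increasing in the lexicographic order;
\item $0\leq v_j/r_j<\bigl(2r-1-2\sum_{i<j}r_i\bigr)\mu_j-2\bigl(d-\sum_{i<j}d_i\bigr)+g-1$.
\end{enumerate}
The weights are
\[
w_j=v_j-(g-1)\,r_j\Bigl(\frac{r_j}{2}-\frac{r_j}{2\gcd(r_j,d_j)}+\sum_{i>j,\ \mu_i=\mu_j}r_i\Bigr).
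\]
\end{thm}

\begin{cor}\label{cor:bir}
Let $r\geq 2$ and $d=r(g-1)+1$. Then $M_{\tau_0}(r,d)$ is smooth and projective, it maps birationally onto $U(r,d)$, and its derived category has the decomposition of Theorem~\ref{thm:full}.
\end{cor}

We do not obtain a decomposition of $D^b(U(r,d))$ itself. That would require a higher rank version of the mutations in \cite{Te}.

\section{Preliminaries}

\subsection{Notations}
We work over $\mathbb{C}$, and $D^b$ denotes the dg-category of bounded complexes of coherent sheaves. The subcategory \emph{generated} by a set of objects is the smallest thick subcategory containing it. In a semiorthogonal decomposition $\langle \mathbb{A}_1,\mathbb{A}_2\rangle$ we have $\Hom(\mathbb{A}_2,\mathbb{A}_1)=0$. For $\mathbb{A}_i\subset D^b(\X_i)$, the category $\mathbb{A}_1\boxtimes\mathbb{A}_2\subset D^b(\X_1\times\X_2)$ is generated by external products. By the K\"unneth formula, it depends only on the dg-categories $\mathbb{A}_i$.

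\subsection{Weights and polytopes}\label{sub:linear}
Let $V_1,\ldots,V_l$ be vector spaces, let $u_1,\ldots,u_l$ be positive integers, and let $G=\prod_i GL(V_i)$. Let $e_\alpha$, for $\alpha\in A$, be the weights of the diagonal torus on $\bigoplus_i V_i$. Put $u_\alpha=u_i$ if $e_\alpha$ is a weight of $V_i$. Fix positive roots, with half sum $\rho$, and let $W$ be the Weyl group.

We identify real cocharacters with vectors $\lambda\in\mathbb{R}^A$. For $B\subset A$, let $1_B$ be its indicator vector and let $u(B)=\sum_{\alpha\in B}u_\alpha$. Set
\[
|\lambda|^2:=\sum_\alpha u_\alpha\lambda_\alpha^2,\qquad
\lambda^\sharp:=\sum_\alpha u_\alpha\lambda_\alpha e_\alpha,\qquad
\sigma:=1_A^\sharp .
\]
The space of weights carries the dual norm.

A \emph{linear model} is a $G$-representation
\begin{equation}\label{model}
R=S\oplus\bigoplus_i (V_i^\vee)^{\oplus \ell u_i},\qquad \ell\in\mathbb{Z}_{\geq 0},
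\end{equation}
where $S$ is self-dual and its non-zero weights have the form $\pm e_\alpha$ or $e_\alpha-e_{\alpha'}$. Group these weights into opposite pairs, and let the multiset $\Delta$ contain one weight from each pair. Define the $W$-invariant zonotopes
\[
Z=Z^{\out}:=\sum_{\beta\in\Delta}\bigl[-\tfrac12\beta,\tfrac12\beta\bigr],\qquad
Z^{\inn}:=Z+\sum_{\alpha}[0,\ell u_\alpha e_\alpha].
\]
The \emph{generators} of $Z$ are the elements of $\Delta$, up to sign. Those of $Z^{\inn}$ include in addition $\ell u_\alpha$ copies of each $e_\alpha$. For either zonotope $Z'$, let $h_{Z'}(\lambda)$ be the maximum of $\lambda$ on $Z'$, and let $Z'_\lambda$ be the face where it is attained. Given $\delta\in\mathbb{R}$, we write
\[
\xi(\chi):=\chi+\rho-\delta\sigma .
\]

Below, $Y$ is either an affine scheme \'etale over $R\git G$, or the spectrum of the completed local ring of $R\git G$ at the origin. A subscript $Y$ denotes base change. For a dominant weight $\chi$, let $\V(\chi)$ be the vector bundle on $R_Y/G$ attached to the irreducible representation $\Gamma(\chi)$ of highest weight $\chi$.

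For $\bullet\in\{\inn,\out\}$, let $\WW^\bullet_Y\subset D^b(R_Y/G)$ consist of the complexes whose derived fibre at each point fixed by a cocharacter $\nu$ has $\nu$-weights at most
\begin{equation}\label{localbound}
h_{Z^\bullet}(\nu)-\frac12\sum_{\gamma\text{ root}}\max(\langle\nu,\gamma\rangle,0)+\delta\langle\nu,\sigma\rangle .
\end{equation}
Testing on dominant $\nu$ shows that $\V(\chi)\in\WW_Y^\bullet$ whenever $\xi(\chi)\in Z^\bullet$.

\subsection{Hall products and the Borel--Weil--Bott theorem}
Let $\lambda$ be a dominant real cocharacter. Let $L=G^\lambda$ and $P=G^{\lambda\leq 0}$ be the associated Levi and parabolic subgroups. The Hall product $H_\lambda:=p_*q^*$ is defined by the diagram
\[
R^\lambda_Y/L\xleftarrow{\ q\ }R_Y^{\lambda\leq 0}/P\xrightarrow{\ p\ }R_Y/G .
\]
We write $\V_L(\chi)$ for the bundle on $R_Y^\lambda/L$ attached to an $L$-dominant weight. For dominant $\chi$, the $P$-equivariant projection of $\Gamma(\chi)$ to its top $\lambda$-weight space gives a morphism
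\begin{equation}\label{unit}
\V(\chi)\to H_\lambda\V_L(\chi).
\end{equation}
For any weight $\psi$, set $\V(\psi^+):=\V(w(\psi+\rho)-\rho)$ if $w(\psi+\rho)$ is strictly dominant for some $w\in W$, and $\V(\psi^+):=0$ otherwise. For a multiset $J$ of weights, let $\Sigma_J$ be its sum. The next two lemmas are standard, see \cite[Section 3.2]{HLS} and \cite[Section 3]{HL}.

\begin{lemma}\label{lem:bwb}
Let $R'$ be $R^{\lambda\leq 0}$ or $R^{\lambda\geq 0}$. Let $\mathcal{N}$ be the multiset of weights of $R/R'$, with signs changed if necessary so that they are positive on $\lambda$. For dominant $\chi$, there is a complex supported on $G\cdot R'_Y$ with a finite filtration whose graded pieces are shifts of $\V((\chi-\Sigma_J)^+)$, one for each $J\subset\mathcal{N}$. If $R'=R^{\lambda\leq0}$, one may take $H_\lambda\V_L(\chi)$, and the cone of \eqref{unit} is built from the pieces with $J\neq\emptyset$.
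\end{lemma}

\begin{proof}
For $R'=R^{\lambda\leq 0}$, twist the Koszul resolution of $\OO_{R'}$ by $\chi$ and induce from the negative Borel subgroup. For $R'=R^{\lambda\geq 0}$, twist it by $\chi+2\rho-\Sigma_{\mathcal{N}}$ and induce from the positive Borel subgroup. In both cases, filter the terms by characters and apply the Borel--Weil--Bott theorem.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $\mathcal{G}\in D^b(R_Y^\lambda/L)$ have pure $\lambda$-weight $t$.
\begin{enumerate}
\item Let $\psi$ be dominant. If $\langle\lambda,\psi\rangle<t$, then $\RHom(\V(\psi),H_\lambda\mathcal{G})=0$. If $\langle\lambda,\psi\rangle=t$, then $H_\lambda$ and \eqref{unit} induce an isomorphism
\[
\RHom(\V_L(\psi),\mathcal{G})\cong\RHom(\V(\psi),H_\lambda\mathcal{G}).
\]
\item Suppose that $\lambda$ is rational and $Y$ is \'etale. If $\mathcal{E}\in D^b(R_Y/G)$ has $\lambda$-weights less than $t$ on $R^\lambda_Y$, then $\RHom(\mathcal{E},H_\lambda\mathcal{G})=0$.
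\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak{u}$ be the nilradical of the Lie algebra of $P$. By adjunction, $\RHom(\V(\psi),H_\lambda\mathcal{G})$ is computed by the $L$-invariants in
\[
\Gamma(\psi)^\vee\otimes{\textstyle\bigwedge}\mathfrak{u}^\vee\otimes\Sym\bigl((R^{\lambda<0})^\vee\bigr)\otimes\mathcal{G}.
\]
The $\lambda$-weights of $\mathfrak{u}^\vee$ and $(R^{\lambda<0})^\vee$ are positive, which gives (1). By \cite[Section 3.1]{HL}, the complex $p^*\mathcal{E}$ is an iterated extension of the pull-backs by $q$ of the weight components of $\mathcal{E}|_{R_Y^\lambda}$. The same computation then gives (2).
\end{proof}

\subsection{Moduli stacks and their Ext-quivers}\label{sub:charts}
We return to the setting of Subsection~\ref{sub:main}. Let $\M_N$ be the stack of $\tau$-semistable pairs of type $(r-Nr_0,d-Nd_0)$, where isomorphisms preserve the section. Let $\mathcal{B}_n$ be the stack of semistable bundles of rank $nr_0$ and degree $nd_0$.

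These are GIT quotient stacks with projective good moduli spaces. For pairs this follows from \cite{KN}, since $\tau$-semistability is the semistability of coherent systems with one section, for the parameter $r\tau-d$. The tangent complex of $\M_N$ at $(E,s)$ is $\RHom(E/\OO_C,E)[1]$, where $\OO_C\subset E$ via $s$. Hence $\M_N$ is smooth.

A morphism $\nu\colon B\Gm\to\M_N$ is a decomposition
\begin{equation}\label{graded}
(E_0,s)\oplus\bigoplus_{j\neq 0}F_j,\qquad F_j\in\mathcal{B}_{n_j},\quad (E_0,s)\in\M_{N'},\quad N'=N+\sum_j n_j .
\end{equation}
Our convention, also for $\mathcal{B}_n$, is that $\Gm$ acts on $F_j$ with weight $\epsilon j$.

For $(E_0,s)\in\M_N$ and $F\in\mathcal{B}_n$, the Riemann--Roch theorem gives
\begin{align*}
-\chi(F,E_0)&=n\bigl(rr_0(g-1)-cN+(rd_0-r_0d)\bigr),\\
-\chi(E_0/\OO_C,F)&=n\bigl(rr_0(g-1)-cN-(rd_0-r_0d)+d_0-r_0(g-1)\bigr).
\end{align*}
The first number exceeds the second by $nm$. We write the smaller of the two as $na_N$, so that $a_N=a_0-cN$.

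A closed point $x$ of $\M_N$ is a polystable pair
\[
(E_0,s)\oplus\bigoplus_i V_i^{\epsilon}\otimes F_i,\qquad V^{1}:=V,\quad V^{-1}:=V^\vee .
\]
Here $(E_0,s)\in\M_{N_x}$ is stable, and the $F_i\in\mathcal{B}_{u_i}$ are distinct stable bundles. The automorphism group of $x$ is $G=\prod_i GL(V_i)$. By stability, $\Hom(F_i,E_0)=\Hom(E_0/\OO_C,F_i)=0$. The tangent space at $x$ is therefore the linear model \eqref{model} with $\ell=|m|$ and
\begin{multline}\label{extquiver}
S=\Ext^1(E_0/\OO_C,E_0)\oplus\bigoplus_i (V_i\oplus V_i^\vee)^{\oplus a_{N_x}u_i}\\
\oplus\bigoplus_{i,i'}\Hom(V_i,V_{i'})^{\oplus(\delta_{ii'}+cu_iu_{i'})} .
\end{multline}
At a closed point of $\mathcal{B}_n$, we get a linear model with $\ell=0$ in which only the last sum of \eqref{extquiver} appears.

Let $\X$ be one of these stacks, with good moduli space $X$. By Luna's slice theorem, see \cite{AHR}, the point $x$ has an affine \'etale neighbourhood $Y\to X$, also \'etale over $R\git G$, such that $\X\times_X Y\cong R_Y/G$. Shrink $Y$ so that the universal bundle, restricted to a point of $C$, is attached to a $G$-representation. The ranks in \eqref{graded} can then be read off from the cocharacter:
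\begin{equation}\label{mass}
n_j=u(\{\alpha\mid \nu_\alpha=j\}).
\end{equation}
We call $Y$, and any affine scheme \'etale over it, a \emph{chart}. Completing at $x$ gives the \emph{formal chart} at $x$.

The stacks of graded and of filtered objects commute with base change over $X$, because maps from $B\Gm$ or $\mathbb{A}^1/\Gm$ to $X$ are constant. On a chart, they are the disjoint unions of the fixed and attracting stacks of cocharacters of $G$, up to conjugacy, see \cite[Section 1.4]{HL2}.

\subsection{Window categories}\label{sub:cat}
The category $\BB(r,d)_w$ consists of the complexes on the stack of semistable bundles of type $(r,d)$ with the following property. At every graded bundle $\bigoplus_j F_j$, with $\Gm$ acting on $F_j$ by weight $j$, the weights of the fibre are at most
\[
\frac{g-1}{2}\sum_{i<j}(j-i)\operatorname{rk}F_i\operatorname{rk}F_j+\frac{w}{r}\sum_j j\operatorname{rk}F_j .
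\]
In particular, scalar automorphisms act with weight $w$.

For $\delta\in\mathbb{R}$, let $\WW^{\out}_N(\delta)\subset D^b(\M_N)$ consist of the complexes whose weights at every graded pair \eqref{graded} are at most
\[
\frac{a_{N'}}{2}\sum_j |j|n_j+\frac c2\sum_{i<j}(j-i)n_in_j+\delta\sum_j jn_j ,
\]
where all indices are non-zero. Define $\WW^{\inn}_N(\delta)$ by adding $|m|\sum_{j>0}jn_j$ to this bound.

By \eqref{extquiver} and \eqref{mass}, these two conditions become \eqref{localbound} on a chart. Likewise, the condition defining $\BB(nr_0,nd_0)_{\epsilon w}$ becomes \eqref{localbound} with $\ell=0$ and $\delta=w/n$.

\section{The categorical wall-crossing formula for Ext-quivers}\label{sec:local}

Fix a linear model $R$ and $\delta\in\mathbb{R}$. For a dominant real cocharacter $\lambda$, let $\VV_\lambda\subset D^b(R_Y^\lambda/L)$ be generated by the bundles $\V_L(\chi)$, where $\chi$ is $L$-dominant and
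\begin{equation}\label{face}
\xi(\chi)-\lambda^\sharp\in Z_\lambda .
\end{equation}
Let $\VV^\bullet\subset\WW_Y^\bullet$ be generated by the bundles $\V(\chi)$ with $\xi(\chi)\in Z^\bullet$. Note that $\VV_0=\VV^{\out}$. The main step in this section is the following.

\begin{thm}\label{thm:local}
For dominant $\lambda\in[0,\ell]^A$, the functor $H_\lambda$ is fully faithful on $\VV_\lambda$, and there is a semiorthogonal decomposition
\[
\VV^{\inn}=\bigl\langle H_\lambda\VV_\lambda\bigr\rangle .
\]
More precisely, $\Hom(H_\lambda\VV_\lambda,H_\mu\VV_\mu)=0$ if $\lambda\neq\mu$ and $|\lambda|\leq|\mu|$.

If $\ell=0$, the same holds for $D^b(R_Y/G)$ in place of $\VV^{\inn}$, with $\lambda$ running over all dominant real cocharacters.
\end{thm}

\subsection{Weight decompositions}
Let $Z'$ be $Z$ or $Z^{\inn}$, and let $\xi$ be a real weight. Write $\xi=z+\lambda^\sharp$, where $z$ is the point of $Z'$ nearest to $\xi$. We call $\lambda$ the \emph{displacement} of $\xi$ from $Z'$. It is the unique cocharacter with $\xi-\lambda^\sharp\in Z'_\lambda$. Equivalently, it is the unique minimizer of the strictly convex function
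\begin{equation}\label{functional}
\tfrac12|\lambda|^2+h_{Z'}(\lambda)-\langle\lambda,\xi\rangle .
\end{equation}

\begin{lemma}\label{lem:near}
Let $\lambda$ be the displacement of $\xi$ from $Z'$.
\begin{enumerate}
\item If $\gamma$ is a root with $\langle\lambda,\gamma\rangle>0$, then $\langle\gamma^\vee,\xi\rangle>0$.
\item Let $J$ be a non-empty submultiset of the generators of $Z'$, signed so that they are all positive on $\lambda$. Then $z-\Sigma_J\in Z'\setminus Z'_\lambda$, and $\xi-\Sigma_J$ is strictly closer to $Z'$ than $\xi$ is.
\item Let $\kappa=1_B$, where $B$ is the set on which $\lambda$ attains a positive maximum, or let $\kappa=-1_B$, where $B$ is the set on which $\lambda$ attains a negative minimum. Then every signed generator which is positive on $\kappa$ is positive on $\lambda$. In particular, $z\in Z'_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first two terms of \eqref{functional} are $W$-invariant and $s_\gamma\lambda\neq\lambda$. Hence $\langle s_\gamma\lambda,\xi\rangle<\langle\lambda,\xi\rangle$, which is the claim.

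(2) Write $z\in Z'_\lambda$ as a sum of points on the generating segments. On each segment not orthogonal to $\lambda$, the point must be the end where $\lambda$ is larger. Subtracting $\Sigma_J$ moves to the other end of the segments in $J$. Thus $z-\Sigma_J\in Z'\setminus Z'_\lambda$. This point is at distance $|\lambda|$ from $\xi-\Sigma_J$, and it is not the nearest one because it is not in $Z'_\lambda$.

(3) We have $\kappa_\alpha=f(\lambda_\alpha)$ for a non-decreasing function $f$ with $f(0)=0$, and the generators have the form $\pm e_\alpha$ or $e_\alpha-e_{\alpha'}$.
\end{proof}

By (1), the displacement of $\xi(\chi)$ is dominant if $\chi$ is. Applying (1) to simple roots also shows that, for dominant $\lambda$, an $L$-dominant weight satisfying \eqref{face} is dominant for $G$. So the generators of $\VV_\lambda$ correspond exactly to the dominant weights $\chi$ such that $\xi(\chi)$ has displacement $\lambda$ from $Z$.

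\begin{prop}\label{prop:box}
Let $\lambda$ be the displacement of $\xi$ from $Z$. Then $\xi\in Z^{\inn}$ if and only if $\lambda\in[0,\ell]^A$.
\end{prop}

\begin{proof}
If $\lambda\in[0,\ell]^A$, then $\xi=z+\lambda^\sharp\in Z^{\inn}$. Suppose that $\lambda$ has maximum $t>\ell$, attained on $B$. By Lemma~\ref{lem:near}(3),
\[
\langle 1_B,\xi\rangle=h_Z(1_B)+t\,u(B)>h_Z(1_B)+\ell\, u(B)=h_{Z^{\inn}}(1_B).
\]
If instead $\lambda$ has minimum $t<0$, attained on $B$, then
\[
\langle -1_B,\xi\rangle=h_Z(-1_B)-t\,u(B)>h_Z(-1_B)=h_{Z^{\inn}}(-1_B).
\]
In both cases $\xi\notin Z^{\inn}$.
\end{proof}

\subsection{Generation and orthogonality}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
In both cases of the theorem we have $R^{\lambda>0}=S^{\lambda>0}$, since either $\lambda_\alpha\geq0$ for all $\alpha$, or $R=S$. Let $\V_L(\chi)$ be a generator of $\VV_\lambda$. By Lemmas~\ref{lem:bwb} and~\ref{lem:near}(2), there is a triangle
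\begin{equation}\label{triangle}
K\to\V(\chi)\to H_\lambda\V_L(\chi),
\end{equation}
where $K$ is built from bundles $\V(\psi)$ with
\begin{equation}\label{terms}
\xi(\psi)=w(\lambda^\sharp+z'),\qquad w\in W,\quad z'\in Z\setminus Z_\lambda .
\end{equation}

\emph{Step 1: generation.} Each weight \eqref{terms} is strictly closer to $Z$ than $\xi(\chi)$. If $\lambda\in[0,\ell]^A$, it lies in $Z^{\inn}$, so that $H_\lambda\VV_\lambda\subset\VV^{\inn}$. Conversely, by Proposition~\ref{prop:box}, every generator $\V(\chi)$ of $\VV^{\inn}$ is the middle term of a triangle \eqref{triangle} with $\lambda\in[0,\ell]^A$. Only finitely many $\xi(\chi)$ lie within a given distance of $Z$. Induction on this distance shows that the Hall products generate $\VV^{\inn}$. If $\ell=0$, the same induction applies to all the bundles $\V(\chi)$, and these generate $D^b(R_Y/G)$.

\emph{Step 2: orthogonality.} Let $\mu$ be dominant with $|\lambda|\leq|\mu|$. The objects of $\VV_\mu$ have $\mu$-weight
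\[
t_\mu=|\mu|^2+h_Z(\mu)-\langle\mu,\rho-\delta\sigma\rangle .
\]
Suppose that $\xi(\psi)=w(\lambda^\sharp+z')$ with $z'\in Z$. Then $\langle\mu,w\lambda^\sharp\rangle\leq|\mu|^2$ by the Cauchy--Schwarz inequality, and $\langle\mu,wz'\rangle\leq h_Z(\mu)$. Hence $\langle\mu,\psi\rangle\leq t_\mu$. Equality forces $w\lambda=\mu$ and $wz'\in Z_\mu$. As $\lambda$ and $\mu$ are dominant, it forces $\lambda=\mu$ and $z'\in Z_\lambda$.

Let $\mathcal{G}\in\VV_\mu$. By \eqref{terms} and Lemma~\ref{lem:hom}(1), we get $\RHom(K,H_\mu\mathcal{G})=0$, and therefore
\[
\RHom(H_\lambda\V_L(\chi),H_\mu\mathcal{G})\cong\RHom(\V(\chi),H_\mu\mathcal{G}).
\]
We apply Lemma~\ref{lem:hom}(1) to the right hand side. If $\lambda\neq\mu$, it vanishes. If $\lambda=\mu$, it is identified with $\RHom(\V_L(\chi),\mathcal{G})$ through $H_\lambda$, so $H_\lambda$ is fully faithful.
\end{proof}

\subsection{Comparison with window categories}
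With $B$ running over the non-empty subsets of $A$, set
\[
R^{\inn}:=R\setminus\bigcup_B G\cdot R^{1_B\geq 0},\qquad
R^{\out}:=R\setminus\bigcup_B G\cdot R^{1_B\leq 0}.
\]

We use the following form of the window theorem \cite[Theorem 2.10]{HL}. Consider a smooth affine $G$-variety with the Kempf--Ness stratification given by a character. For each stratum, with cocharacter $\kappa$, choose a half-open interval whose length is the $\kappa$-weight of the determinant of the conormal bundle. Then the complexes whose $\kappa$-weights on the centres of the strata lie in these intervals form a category which restricts by an equivalence to the semistable quotient stack.

\begin{prop}\label{prop:window}
Let $Y$ be \'etale, let $\delta$ be irrational, and let $\bullet\in\{\inn,\out\}$. Then $\WW^\bullet_Y=\VV^\bullet$, and restriction is an equivalence $\WW^\bullet_Y\to D^b(R_Y^\bullet/G)$.
\end{prop}

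\begin{proof}
The cocharacters of the torus for which a given point of $R$ has a limit form a cone, defined by inequalities $\pm\lambda_\alpha\geq0$ and $\lambda_\alpha\geq\lambda_{\alpha'}$. Replace the positive coordinates of $\lambda$ by $1$ and the others by $0$. This preserves the cone and does not increase the distance to $1_A$. So the point of the cone nearest to $1_A$ has the form $1_B$. Similarly, the point nearest to $-1_A$ has the form $-1_B$. It follows that $R^{\inn}$ and $R^{\out}$ are the semistable loci for the two characters $\pm\sigma$, with Kempf--Ness cocharacters of the form $1_B$ and $-1_B$ respectively.

Let $b=2h_Z(1_B)-\sum_\gamma\max(\langle 1_B,\gamma\rangle,0)$. The length required by the window theorem is $b+\ell u(B)$ for $\kappa=1_B$, and $b$ for $\kappa=-1_B$. The conditions \eqref{localbound} for $\pm1_B$ confine the weights of objects of $\WW_Y^{\inn}$ and $\WW_Y^{\out}$ to closed intervals of exactly these lengths. The end points are irrational. Hence restriction is fully faithful on $\WW^\bullet_Y$.

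It remains to show that $\VV^\bullet$ generates $D^b(R_Y^\bullet/G)$. This category is generated by the bundles $\V(\chi)$. Suppose that $\xi(\chi)\notin Z^\bullet$, and let $\lambda\neq0$ be its displacement from $Z^\bullet$. Choose $\kappa=\pm1_B$ as in Lemma~\ref{lem:near}(3); it is dominant. Let $R'=R^{1_B\geq0}$ if $\bullet=\inn$, and $R'=R^{1_B\leq 0}$ if $\bullet=\out$. In both cases, the weights of $R/R'$ are up to sign the generators of $Z^\bullet$ not orthogonal to $\kappa$.

The complex given by Lemma~\ref{lem:bwb} for $\kappa$ and $R'$ vanishes on $R_Y^\bullet$. By Lemma~\ref{lem:near}(2) and (3), it expresses $\V(\chi)$ there in terms of bundles $\V(\psi)$ with $\xi(\psi)$ closer to $Z^\bullet$. We conclude by induction on the distance.
\end{proof}

\begin{prop}\label{prop:sym}
Let $Y$ be \'etale, let $\ell=0$, and let $\delta$ be rational. Then $\WW_Y^{\out}=\VV_0$. This category is right admissible, and its right orthogonal is generated by the categories $H_\mu\VV_\mu$ with $\mu\neq0$.
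\end{prop}

\begin{proof}
If $\VV_\mu\neq0$, then $\mu$ is rational. The $\mu$-weights of an object of $\WW^{\out}_Y$ are at most $t_\mu-|\mu|^2$. By Lemma~\ref{lem:hom}(2), the object is left orthogonal to $H_\mu\VV_\mu$ for all $\mu\neq0$. Now use the second case of Theorem~\ref{thm:local}.
\end{proof}

\section{The categorical wall-crossing formula for pairs}\label{sec:global}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:full} and Corollary~\ref{cor:bir}.

\subsection{Gluing the window categories}

\begin{prop}\label{prop:glue}
Let $\delta$ be irrational and let $\bullet\in\{\inn,\out\}$.
\begin{enumerate}
\item Restriction is an equivalence $\WW^\bullet_N(\delta)\to D^b(M_N^\bullet)$.
\item The categories $\WW^\bullet_N(\delta)\subset D^b(\M_N)$ and $\BB(nr_0,nd_0)_{\epsilon w}\subset D^b(\mathcal{B}_n)$ are right admissible.
\item On a formal chart, the restriction of $\WW^\bullet_N(\delta)$ generates $\VV^\bullet$. The restriction of $\BB(nr_0,nd_0)_{\epsilon w}$ generates $\VV_0$, formed with the parameter $w/n$.
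\end{enumerate}
\end{prop}

\begin{proof}
A pair in $\M_N$ is unstable for $\tau-\eta$ exactly when it has a subbundle of slope $\tau$. It is unstable for $\tau+\eta$ exactly when it has a quotient bundle of slope $\tau$ in which $s$ vanishes. These are two-step filtrations whose associated graded pair lies in $\M_N$. By the description of filtered objects in Subsection~\ref{sub:charts}, the open substack $M_N^\bullet$ becomes $R^\bullet_Y/G$ on a chart.

Cover the good moduli space $X$ by finitely many charts. As $X$ is separated, their iterated fibre products are again charts. Perfect complexes satisfy \'etale descent, and the weight conditions are pointwise. So (1) follows from Proposition~\ref{prop:window} by taking the limit over the \v{C}ech nerve.

By (1), the category $\WW_N^\bullet(\delta)$ is saturated. Since $D^b(\M_N)$ has finite dimensional total Ext groups, this subcategory is admissible \cite{BK}. For $\mathcal{B}_n$, both summands of the decomposition in Proposition~\ref{prop:sym} are preserved by pull-back along maps of charts. The right adjoints therefore commute with pull-back and descend. This proves (2).

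A chart $Y\to X$ is an affine morphism. Hence the pull-backs from $D^b(M_N^\bullet)$ generate $D^b(R^\bullet_Y/G)$, and those from $D^b(\mathcal{B}_n)$ generate $D^b(R_Y/G)$. Apply (1) in the first case and the right adjoint in the second. By Propositions~\ref{prop:window} and~\ref{prop:sym}, this gives (3) on charts, and so on formal charts.
\end{proof}

\subsection{The Hall products}
Fix $\theta$ as in Theorem~\ref{thm:main} and put
\[
\delta:=\frac{c-a_0}{2}-\theta .
\]
For an index $I=(n_j,w_j)_{j=1}^k$ as in that theorem, set
\begin{align*}
\mathcal{Z}_I&:=\M_N\times\mathcal{B}_{n_1}\times\cdots\times\mathcal{B}_{n_k},\\
\mathbb{A}_I&:=\WW_N^{\out}(\delta-cN/2)\boxtimes\bigl(\boxtimes_{j=1}^k\BB(n_jr_0,n_jd_0)_{\epsilon w_j}\bigr)\subset D^b(\mathcal{Z}_I).
\end{align*}
By Proposition~\ref{prop:glue}(1), $\mathbb{A}_I$ is equivalent to the corresponding summand of \eqref{sod:main}. External products generate $D^b(\mathcal{Z}_I)$, so $\mathbb{A}_I$ is right admissible by Proposition~\ref{prop:glue}(2). It is stable under all powers of an external product of ample line bundles from the good moduli spaces. Hence it is stable under all perfect complexes from the good moduli space of $\mathcal{Z}_I$.

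Let $\mathcal{F}_I$ be the stack of filtered pairs in $\M_0$ whose graded pieces lie in $\M_N,\mathcal{B}_{n_1},\ldots,\mathcal{B}_{n_k}$. Starting from the subobject, they occur in this order if $\epsilon=1$, and in the reverse order if $\epsilon=-1$. The diagram $\mathcal{Z}_I\xleftarrow{q}\mathcal{F}_I\xrightarrow{p}\M_0$ defines
\[
H_I:=p_*q^*\colon\mathbb{A}_I\to D^b(\M_0).
\]
This functor is linear over the good moduli space $X$ of $\M_0$. On a chart of $X$, the diagram is the disjoint union of the diagrams defining the functors $H_\lambda$. Here $\lambda$ runs over the set $\Lambda_I$ of dominant cocharacters whose non-zero values are
\begin{equation}\label{values}
\lambda_j=\frac{v_j}{n_j}+\theta,\quad\text{with}\quad u(\{\alpha\mid\lambda_\alpha=\lambda_j\})=n_j,\qquad 1\leq j\leq k .
\end{equation}
Indeed, the fixed and attracting loci depend only on the order of these values and their signs. In particular, $p$ is proper.

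The functor $H_I$ has a right adjoint. To see this, note that all objects of $\mathbb{A}_I$ have the same weight for the canonical $\Gm$ on $\mathcal{Z}_I$. Each weight component of $q_*p^!$ preserves bounded coherent complexes, because $\bigwedge\mathfrak{u}^\vee\otimes\Sym((R^{\lambda<0})^\vee)$ has finite dimensional weight spaces. We compose the relevant component with the right adjoint of the inclusion of $\mathbb{A}_I$.

\begin{prop}\label{prop:match}
Consider the formal chart at a closed point $x\in X$.
\begin{enumerate}
\item For $\lambda\in\Lambda_I$, the restriction of $\mathbb{A}_I$ to $R_Y^\lambda/L$ generates $\VV_\lambda$.
\item Each dominant $\lambda\in[0,|m|]^A$ with $\VV_\lambda\neq0$ lies in $\Lambda_I$ for exactly one $I$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda\in[0,|m|]^A$ be dominant, with non-zero values $\lambda_1<\cdots<\lambda_k$. Put $\lambda_0=0$, $n_j=u(\{\alpha\mid\lambda_\alpha=\lambda_j\})$ and $N=\sum_{j\geq1}n_j$. Then $L=\prod_{j=0}^kL_j$. We denote by $\chi_j$, $\rho_j$, $\sigma_j$ and $Z^{(j)}$ the data for the $j$th block. The face $Z_\lambda$ and the weight $\rho$ decompose as
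\[
Z_\lambda=\frac12\sum_{\langle\lambda,\beta\rangle>0}\beta+\sum_jZ^{(j)},\qquad
\rho=\frac12\sum_{\langle\lambda,\gamma\rangle>0}\gamma+\sum_j\rho_j ,
\]
where $\beta$ runs over the weights of $S$ and $\gamma$ over the roots. We use \eqref{extquiver} and the equality $a_{N_x}+cn_0=a_N$. Condition \eqref{face} becomes
\begin{equation}\label{blocks}
\chi_j+\rho_j-\delta_j\sigma_j\in Z^{(j)},\qquad 0\leq j\leq k,
\end{equation}
where $\delta_0=\delta-cN/2$ and, for $j\geq1$,
\begin{align*}
\delta_j&=\delta+\lambda_j+\frac12\Bigl(a_N+c\sum_{1\leq i<j}n_i-c\sum_{i>j}n_i\Bigr)\\
&=\lambda_j-\theta-\frac c2(n_j-1)-c\sum_{i>j}n_i .
\end{align*}

Suppose that $\VV_\lambda\neq0$. For $j\geq1$, the sum of the coordinates vanishes on $Z^{(j)}$ and on $\rho_j$. So $w_j:=n_j\delta_j$ is an integer by \eqref{blocks}. The formula for $\delta_j$ now reads $\lambda_j=v_j/n_j+\theta$, with $v_j$ as in \eqref{bounds}. Since $n_j<r$ and $0<\theta<1/r$, the condition $0<\lambda_j\leq|m|$ is equivalent to $0\leq v_j/n_j<|m|$. This proves (2).

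For (1), let $\lambda\in\Lambda_I$, so that $\delta_j=w_j/n_j$ for $j\geq1$. The map $R^\lambda\git L\to R\git G$ is finite, with a single point over the origin. Thus the good moduli space of $R_Y^\lambda/L$ is the spectrum of a complete local ring. The projections to the factors of $\mathcal{Z}_I$ therefore factor through formal charts, whose linear models are the blocks above.

By Proposition~\ref{prop:glue}(3), the restriction of $\mathbb{A}_I$ generates the same category as a family of vector bundles. Their fibres at the origin are the representations $\bigotimes_j\Gamma_{L_j}(\chi_j)$ with $\chi_j$ as in \eqref{blocks}. By reductivity and Nakayama's lemma, a vector bundle on $R^\lambda_Y/L$ is determined by this fibre. So these bundles are the generators of $\VV_\lambda$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:glue}(1), it suffices to show that the functors $H_I$ give a semiorthogonal decomposition of $\WW^{\inn}_0(\delta)$. Let $\pi\colon\M_0\to X$ be the map to the good moduli space. The formation of $H_I$ and of $\pi_*R\mathcal{H}om$ commutes with passage to formal charts.

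By Proposition~\ref{prop:match} and Theorem~\ref{thm:local}, the objects of $H_I\mathbb{A}_I$ lie in $\VV^{\inn}$ on every formal chart. They thus satisfy the weight conditions, and $H_I\mathbb{A}_I\subset\WW_0^{\inn}(\delta)$.

Let $f\colon\mathcal{Z}_I\to X$ be the direct sum map. For $\mathcal{G},\mathcal{G}'\in\mathbb{A}_I$, consider the natural morphism
\[
f_*R\mathcal{H}om(\mathcal{G},\mathcal{G}')\to\pi_*R\mathcal{H}om(H_I\mathcal{G},H_I\mathcal{G}')
\]
in $D^b(X)$. All $\lambda\in\Lambda_I$ have the same norm, given by
\[
|\lambda|^2=\sum_jn_j(v_j/n_j+\theta)^2 .
\]
By Theorem~\ref{thm:local}, the corresponding functors $H_\lambda$ are fully faithful with mutually orthogonal images. So the morphism is an isomorphism after completion at every closed point, hence an isomorphism. Thus $H_I$ is fully faithful. In the same way, $\pi_*R\mathcal{H}om(H_I\mathbb{A}_I,H_{I'}\mathbb{A}_{I'})=0$ if $I\neq I'$ and the norm for $I$ is at most that for $I'$. This gives the stated semiorthogonality.

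There are finitely many indices $I$, and each $H_I$ has a right adjoint. It remains to show that an object $\mathcal{E}\in\WW_0^{\inn}(\delta)$ which is right orthogonal to all $H_I\mathbb{A}_I$ is zero. Twisting by the powers of an ample line bundle on $X$, we get $\pi_*R\mathcal{H}om(H_I\mathcal{G},\mathcal{E})=0$ for all $I$ and all $\mathcal{G}\in\mathbb{A}_I$. By Proposition~\ref{prop:match}, on each formal chart $\mathcal{E}$ is right orthogonal to every summand of $\VV^{\inn}$. It also lies in $\VV^{\inn}$, by Proposition~\ref{prop:glue}(3). Hence it vanishes on each formal chart, and $\mathcal{E}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
In rank one, $M_t(1,e)=\Sym^eC$ for all $t>e$, and this is empty if $e<0$. In rank $r'\geq2$, the space $M_t(r',d')$ is empty for $t>d'/(r'-1)$, as one sees by taking for $F'$ the line subbundle generated by $s$.

Increase $t$ from $\tau$. At each rational $t$ with denominator less than $r$, apply Theorem~\ref{thm:main} to every factor $M_{t-\eta}(r',d')$ obtained so far. Consider the two quantities
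\[
r't-d'\qquad\text{and}\qquad(2r'-1)t-2d'+g-1 .
\]
Both are strictly increasing in $t$, and neither changes when a class of slope $t$ is subtracted from $(r',d')$. Initially the first is positive and the second is non-negative. So the theorem applies at every step, with $m>0$.

After finitely many steps, only pairs of rank one remain. The bundles split off along the way have non-decreasing slopes, all greater than $\tau$. Dividing \eqref{bounds} by $r_0$ gives conditions (2) and (3), and $n_j=\gcd(r_j,d_j)$ gives the formula for $w_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bir}]
We have $\tau_0-d/r=1/(r(2r-1))$. A rational number with denominator less than $r$ differs from $d/r$ by at least $1/(r(r-1))$. Hence $\tau_0$ is generic and Theorem~\ref{thm:full} applies. The same estimate shows that $(E,s)$ is $\tau_0$-semistable if and only if $E$ is stable.

The fibre of $M_{\tau_0}(r,d)\to U(r,d)$ over $E$ is therefore $\mathbb{P}(H^0(E))$, which is non-empty because $\chi(E)=1$. So $M_{\tau_0}(r,d)$ is connected. It is smooth of dimension $r^2(g-1)+1=\dim U(r,d)$. The general fibre is thus a point, and the map is birational.
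\end{proof}

\end{document}
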